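\documentclass[11pt]{amsart}
\usepackage{geometry, amsmath, amssymb, amsthm, parskip}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\ev}{ev}
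\DeclareMathOperator{\PD}{PD}

\title[Boothby--Wang contact manifolds of large degree]{Stein fillability of Boothby--Wang contact manifolds of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Boothby--Wang contact structure of a sufficiently large integral symplectic class is not Stein fillable, whether or not the class is divisible. The base is assumed to have dimension divisible by four, the hard Lefschetz property, and a non-zero Gromov--Witten invariant of some genus. This covers every simply connected symplectic $4$-manifold that is not homeomorphic to a K3 surface. For primitive classes on such a base there is no topological obstruction. We also determine all Stein fillable Boothby--Wang contact manifolds over $S^2\times S^2$, and give an application to singularities.
\end{abstract}

\maketitle

\section{Introduction}

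In dimensions at least five, the existence of \emph{some} Stein fillable contact structure on a manifold is a question of bordism theory \cite{El, BCS}. Much less is known about whether a \emph{given} contact structure is Stein fillable.

A basic test case comes from symplectic manifolds. Let $(\Sigma,\Omega)$ be a closed connected symplectic manifold of dimension $2n\geq 4$ with an integral lift of $[\Omega]$. The circle bundle $M$ of Euler class $-[\Omega]$ has a connection with curvature proportional to $\Omega$. Its horizontal distribution $\xi$ makes $M$ into the \emph{Boothby--Wang contact manifold} of $(\Sigma,\Omega)$. A Stein filling of $(M,\xi)$ exhibits $\Sigma$ as a symplectic hyperplane section of the kind constructed by Donaldson and Giroux \cite{Don, Gir}. Biran \cite{Bir} and Bowden--Crowley--Stipsicz \cite[Problem 6.6]{BCS} asked when such a filling exists, and Eliashberg \cite{AIM} raised the question for large multiples of a symplectic form.

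Oba \cite{Oba}, building on \cite{PP}, gave a negative answer for $\Omega=k\omega$ with $\omega$ integral and $k>\int_\Sigma\omega^n$. His obstruction is a torsion class created by the divisibility of $[\Omega]$, and it can disappear when the class is changed slightly. Indeed, if $\Sigma$ is a simply connected $4$-manifold and $[\Omega]$ is primitive, then $M$ is a connected sum of $S^3$-bundles over $S^2$, and $\xi$ is homotopic to a Stein fillable contact structure (see \cite{DGZ}). In algebraic geometry, on the other hand, the rigidity of cones over sufficiently ample embeddings does not come from divisibility \cite{Mum}. Symplectic restrictions have been found in special cases, among them certain forms on rational ruled surfaces \cite{KO}; see also \cite{BJ, Zho}. Those arguments use rational curves in $\Sigma$.

Our main theorem shows that size alone obstructs Stein fillings, and it needs no rational curves. Curve classes are taken modulo torsion throughout. We say that $u\in H^2(\Sigma;\mathbb R)$ is \emph{Lefschetz} if multiplication by $u^{n-j}$ is injective on $H^j(\Sigma;\mathbb R)$ for all $j\leq n$.

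\begin{theorem}\label{thm: main}
Let $(\Sigma,\omega)$ be a closed symplectic manifold of dimension $2n\geq4$ with $n$ even. Suppose that $[\omega]$ is Lefschetz and that $\Sigma$ has a non-zero Gromov--Witten invariant, of any genus, in a non-zero class. Then there are a $C^0$-neighborhood $\mathcal U$ of $\omega$ among symplectic forms and a constant $k_0$ with the following property. If $\omega'\in\mathcal U$, $k\geq k_0$ is real, and $k\omega'$ is integral, then the Boothby--Wang contact manifold of $(\Sigma,k\omega')$ is not Stein fillable.
\end{theorem}

In dimension four, Seiberg--Witten theory supplies the required invariant.

\begin{corollary}\label{cor: four}
The conclusion of Theorem~\ref{thm: main} holds for every closed simply connected symplectic $4$-manifold that is not homeomorphic to a K3 surface.
\end{corollary}

For the proof we close up a filling to a manifold $X$ containing $\Sigma$ as a divisor. We express the first non-zero invariant of $\Sigma$ by a universal formula in curve counts of $X$. The Lefschetz hyperplane theorem forces all these formulas, in all degrees, to be polynomials in one finite set of variables. Those of small degree vanish, because $\Sigma$ has no curves of small area. By Hilbert's basis theorem they all vanish, which is a contradiction.

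The recursion we use is a version, in arbitrary genus, of Gathmann's \cite{Gat}. Working over the stack of line bundles with a section is an idea from logarithmic Gromov--Witten theory \cite{AW}. Fan and Lee \cite{FL} showed by localization that invariants of large degree of a projective hypersurface are determined by the ambient space and lower invariants. Other comparisons between a divisor and its ambient space appear in \cite{MP, HR, LR}. What we need, and prove below, is a formula whose complexity does not grow with the degree.

The constant $k_0$ is not effective. When $\Sigma$ is a $4$-manifold containing spheres, the method gives explicit statements. They are symplectic counterparts of results in adjunction theory \cite{BS, Bad}, and the second completes the case of $S^2\times S^2$ studied in \cite{KO}.

\begin{theorem}\label{thm: spheres}
Let $(M,\xi)$ be the Boothby--Wang contact manifold of a closed integral symplectic $4$-manifold $(\Sigma,\Omega)$.
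\begin{enumerate}
\item Suppose that $\Sigma$ is not minimal and is not a blow-up of a rational or ruled manifold. If $(M,\xi)$ is Stein fillable, then $\Sigma$ contains an exceptional sphere of area $1$.
\item If $\Sigma=S^2\times S^2$ with factors of areas $a$ and $b$, then $(M,\xi)$ is Stein fillable if and only if $\min(a,b)=1$ or $a=b=2$.
\end{enumerate}
\end{theorem}

The classes $(1,b)$ show that large volume would not suffice in Theorem~\ref{thm: main}. Section~\ref{section: singularity} applies that theorem to cone singularities. Our method leaves the following cases open.

\begin{question}
Does the conclusion of Theorem~\ref{thm: main} hold for K3 surfaces? Is the theorem true for odd $n\geq3$?
\end{question}

\section{Gromov--Witten obstructions to Stein fillability}

\subsection{Stein fillings and divisors}

Cohomology and Chow groups have rational coefficients unless indicated. Put $N=n+1$ and $K=-c_1(\Sigma)$.

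\begin{definition}
A \emph{Lefschetz extension} of $(\Sigma,\Omega)$ is a symplectic embedding $i$ of $\Sigma$ into a closed connected symplectic $2N$-manifold $X$ whose symplectic class is $\ell=\PD[\Sigma]$, such that
\begin{equation}\label{lefschetz}
i^*\colon H^j(X)\to H^j(\Sigma) \text{ is injective for } j\leq n,\qquad H^j(X)=i_*H^{j-2}(\Sigma)\text{ for } j>N.
\end{equation}
\end{definition}

Theorem~\ref{thm: main} reduces to the next statement.

\begin{proposition}\label{prop}
Under the hypotheses of Theorem~\ref{thm: main}, there are $\mathcal U$ and $k_0$ such that $(\Sigma,k\omega')$ has no Lefschetz extension for $\omega'\in\mathcal U$ and $k\geq k_0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Let $W$ be a Stein filling. Attach a piece of the symplectization so that the contact form on the boundary is a constant multiple of the connection form, and collapse the circle fibers. After rescaling, this symplectic cut is a closed manifold $X\supset\Sigma$ with symplectic class $\PD[\Sigma]$. Since $W$ has the homotopy type of a complex of dimension at most $N$, we have $H_j(X,\Sigma;\Z)=H^{2N-j}(W;\Z)=0$ for $j\leq n$. This gives \eqref{lefschetz} and contradicts Proposition~\ref{prop}.
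\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: four}]
The class $[\omega]$ is Lefschetz because $b_1=0$. If $b^+>1$, then $K\neq0$ by \cite{MSz} and Freedman's classification, and Taubes' Gromov invariant of $K$ is $\pm1$ \cite{Tau}. If $b^+=1$, the Gromov invariant of a large multiple of a rational symplectic class is non-zero \cite{McD}. Taubes' generating series is determined by the Ruan--Tian invariants and is trivial if they vanish \cite{IP}. In dimension four the latter agree with the invariants defined by virtual classes \cite{Hir}.
\end{proof}

The proof of Proposition~\ref{prop} requires five lemmas. Until then, $X$ is any Lefschetz extension of $(\Sigma,\Omega)$. A class $\beta\in H_2(X)$ has \emph{degree} $d=\ell(\beta)$ and \emph{weight} $\kappa=d-c_1(X)(\beta)$. For $A\in H_2(\Sigma)$, the weight of $i_*A$ is $K(A)$.

\subsection{Virtual classes}

Take any tame almost complex structure $J_\Sigma$ on $\Sigma$. A connection on the normal bundle $\nu$ extends it to a tubular neighborhood, and we extend it further to a tame $J$ on $X$. The pull-back of $\nu$ and its tautological section extend to a line bundle $L\to X$ and a section $s$ vanishing exactly along $\Sigma$. Interpolating between the pulled-back connection and the connection on $X\setminus\Sigma$ for which $s$ is parallel, we make $\nabla s$ complex linear. Every $J$-holomorphic curve then carries a holomorphic line bundle with a holomorphic section.

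Let $\fP_{h,r,d}$ be the stack of connected nodal curves $(C,p_1,\dots,p_r)$ of genus $h$, with $r\geq1$, together with a line bundle $\cL$ of degree $d$. We require the degree to be non-negative on every component and positive on the unstable ones. This stack is smooth and irreducible of dimension $4h-4+r$. Let $\fQ_{h,r,d}$ parametrize in addition a section $\sigma\in H^0(C,\cL)$. It contains $\fP_{h,r,d}$ as the locus $\sigma=0$. The map forgetting a marked point is the universal curve. For $\beta$ of degree $d$, pulling back $(L,s)$ defines
\[
\phi\colon \Mb_{h,r}(X,\beta)\longrightarrow \fQ_{h,r,d}.
\]
Homology of closed subsets of $\Mb_{h,r}(X,\beta)$ will mean the dual of \v Cech cohomology.

\begin{lemma}\label{lem: virtual}
For each closed substack $\mathfrak Z\subset\fQ_{h,r,d}$ there is a linear map $Z\mapsto Z^!$ from the Chow group of $\mathfrak Z$ to the homology of $\phi^{-1}(\mathfrak Z)$. It raises complex dimension by $N(1-h)-\kappa$ and has the following properties.
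\begin{enumerate}
\item[(a)] It commutes with inclusions, with first Chern classes of line bundles (also when localized by a section), and with pull-back and push-forward by forgetful maps.
\item[(b)] Suppose $Z$ is obtained from cycles $Z_v$ by gluing pairs of marked points at which the sections vanish, using all identifications of the fibers. Then $Z^!$ is obtained from $\prod Z_v^!$ by intersecting with the diagonal of $\Sigma$ at each pair and summing over splittings of $\beta$. If instead a cycle is glued at one point to all of $\fQ_{0,r',d'}$ so that the sections match, the same holds with the diagonal of $X$.
\item[(c)] For a cycle $Z$ on $\fP_{h,r,d}$ we have $Z^!=\phi^*[Z]\cap\sum_{i_*A=\beta}[\Mb_{h,r}(\Sigma,A)]^{\mathrm{vir}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct a global Kuranishi chart as in \cite{AMS, HS}, but relative to $\fQ=\fQ_{h,r,d}$. Let $\mathcal N$ be a high power of $\omega_C^{\log}\otimes\cL^3$. Framing $H^0(\mathcal N)$ and $H^0(\mathcal N\otimes\cL)$ presents $\fQ$ as $[B/G]$, with $B$ quasi-projective and $G$ a product of general linear groups. Over the universal curve $\mathcal C\to B$ put
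\[
Y=\{(z,x,\varphi)\mid z\in\mathcal C,\ x\in X,\ \varphi\colon\cL_z\xrightarrow{\ \cong\ }L_x,\ \varphi(\sigma(z))=s(x)\}.
\]
The map $(x,\varphi)\mapsto\varphi^{-1}s(x)$ is a holomorphic submersion. So $Y\to\mathcal C$ is a submersion with almost complex fibers of complex dimension $N$. Moreover it is locally a product. Where $\sigma\neq0$ it is $\mathcal C\times(X\setminus\Sigma)$. For $x$ near $\Sigma$, a local trivialization of $\cL$ identifies it with an open subset of $\mathcal C\times(\nu\setminus0)$.

A holomorphic section $v$ of $Y$ over a fiber $C_b$ is a $J$-holomorphic map $u$ with an isomorphism $(\cL,\sigma)\cong(u^*L,u^*s)$. Its complex index is $N(1-h)-\kappa$. Thus $G$ acts properly on the space $S$ of pairs $(b,v)$ of class $\beta$, with quotient $\Mb_{h,r}(X,\beta)$. Let $U\subset G$ be the unitary subgroup. Properness gives an equivariant map $\rho\colon S\to G/U\cong i\mathfrak u$. Its zero set $S_0$ is compact, and $S_0/U=\Mb_{h,r}(X,\beta)$.

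Choose a finite-dimensional complex $U$-representation $E$ of fiberwise $(0,1)$-forms with values in $T_{Y/\mathcal C}$, supported away from the nodes, that spans the cokernels of the linearized operators along $S_0$. Let $T$ be a small invariant neighborhood of $S_0$ in $\{(b,v,e)\mid \bar\partial v=e\}$. Near each node this is the Cauchy--Riemann equation of a fixed almost complex manifold, and elsewhere it depends smoothly on parameters. The gluing theorem for regular nodal curves (\cite[Appendix B]{Par}, \cite{AMS, HS}) therefore says that $T\to B$ is a topological submersion with oriented manifold fibers. Extend $\rho$ to $T$ equivariantly under $U$, so that $S_0$ is the zero set of $(e,\rho)\colon T\to E\oplus i\mathfrak u$.

A class $Z$ determines an equivariant Borel--Moore class on $B$. Pull it back to $T$ and cap with the pull-back of the Thom class of $E\oplus i\mathfrak u$. The result is $Z^!$. Two choices are compared, as usual, by adding the spaces $E$ and taking the fiber product of the presentations.

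Charts pull back to charts under change of base. Hence the construction commutes with proper push-forward, flat pull-back and cap products with supports. A component contracted by a forgetful map carries only constant, unobstructed sections. This proves (a).

For (b), take the spaces $E$ of the pieces so large that evaluation at the gluing points is a submersion on the fibers of $T\to B$. At a point where $\sigma=0$, the fiber of $Y$ consists of the isomorphisms $\cL_z\to L_x$ with $x\in\Sigma$. Two sections match exactly when their points of $\Sigma$ agree and the identification of the fibers of $\cL$ is the induced one. So the transverse fiber product over $\Sigma$ of the charts is a chart for the glued curves. In the second case, $\cL$ is globally generated on the genus zero piece. Its chart then submerses onto $X$, and the glued chart is the fiber product over $X$.

For (c), a section over $\sigma=0$ is a map $u$ to $\Sigma$ and an isomorphism $\cL\cong u^*L$. When $\cL$ is allowed to vary, the equation for the isomorphism is transverse and has a unique solution up to unique isomorphism. Removing it leaves a chart for the stable maps to $\Sigma$. This proves (c) for the fundamental class, and the general case follows because $\fP_{h,r,d}$ is smooth.
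\end{proof}

In genus zero, $\fQ$ is a vector bundle over $\fP$. By (a) and (b), the classes $[\fQ_{0,r,d}]^!$ satisfy the forgetful and splitting axioms. The resulting invariants of $X$ thus satisfy the string, divisor, topological recursion and associativity equations. Define graded self-adjoint operators $T_\beta$ on $H^*(X)$ by
\[
\int_X T_\beta x\cup y=\langle x,y\rangle_{0,\beta}\qquad(\beta\neq0).
\]
The operator $T_\beta$ lowers cohomological degree by $2c_1(X)(\beta)-2$. Let $T_{d,\kappa}$ be the sum of the $T_\beta$ of degree $d$ and weight $\kappa$.

\subsection{Tangency conditions}

Let $\mu\in\Z_{\geq0}^r$ and $f=d-|\mu|\geq0$. Denote by $\fR(\mu)\subset\fQ_{h,r,d}$ the closure of the locus where $C$ is smooth, $\sigma\neq0$, and $\sigma$ vanishes on $\sum\mu_jp_j$. There $\sigma$ has $f$ further zeros, which we call \emph{free}. So $\fR(\mu)$ is irreducible of dimension $3h-3+r+f$.

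A \emph{comb} is the irreducible cycle obtained by gluing, as in the first part of Lemma~\ref{lem: virtual}(b), a spine and any number of teeth. Each node $q_e$ joins the spine to a tooth and has a multiplicity $m_e\geq1$. A tooth may have several nodes.
\begin{itemize}
\item A \emph{tooth} is a cycle $\fR(\mu')$, where $\mu'$ equals $m_e$ at its nodes and $\mu_j$ at its marked points. In particular it has positive degree.
\item The \emph{spine} $\fS\subset\fP_{h_0,r_0,d_0}$ is the closure of the locus of smooth curves on which $\cL(\sum m_eq_e-\sum\mu_jp_j)$ is effective. We require the degree $f_0$ of this bundle to satisfy $0\leq f_0\leq h_0$.
\end{itemize}
A comb is \emph{trivial} if it has no teeth, which is possible only if $f\leq h$. It is a \emph{collision} if $d_0=h_0=0$ and there is exactly one node. In any other comb, each tooth has smaller degree or smaller genus than the comb. A spine of genus zero with a tooth must carry a marked point, since $f_0=0$.

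\begin{lemma}\label{lem: boundary}
Let $d>0$ and let $D\subset\fR(\mu)$ be an irreducible divisor whose general member is singular or has $\sigma=0$. Then either $D$ is a comb, or its general member has exactly one node, and $\sigma$ is non-zero at the node and has order exactly $\mu_j$ at each $p_j$.
\end{lemma}

\begin{proof}
Approach a very general point of $D$ by a general one-parameter family. After base change and blowing up, the free zeros become additional marked points. The divisor of $\sigma$ then consists of marked sections and of the components of the central fiber, with multiplicities $a_v\geq0$. This is a logarithmic map to $[\mathbb A^1/\mathbb G_m]$ with contact orders $(\mu,1^f)$.

The stack of such maps is logarithmically smooth of dimension $3h-3+r+f$ \cite{AW}. So the codimension of a stratum is the dimension of its cone of tropical maps \cite{GS}. This cone is described by the heights $a_v$ and the edge lengths, the slopes being fixed. The length of an edge of non-zero slope is determined by the heights. Hence the dimension of the cone is the number of edges of slope zero plus the number of clusters of vertices of positive height joined by such edges.

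A stratum dominating $D$ has codimension one. If it has an edge of slope zero, all heights vanish and we are in the second case. Otherwise exactly one component $C_0$ has positive height. Every node joins it to another component, on which $\sigma$ vanishes at the node to an order $m_e\geq1$. On $C_0$, the bundle $\cL(\sum m_eq_e-\sum\mu_jp_j)$ is represented by the $f_0$ free zeros lying there.

Now forget the free zeros. If $C_0$ survives, $D$ lies in a cycle defined like a comb but without the bound on $f_0$. Its spine has dimension $3h_0-4+r_0+\min(f_0,h_0)$, and each identification of fibers adds one. So the cycle has dimension $\dim\fR(\mu)-1-\max(0,f_0-h_0)$. Thus $f_0\leq h_0$ and $D$ is this comb.

If $C_0$ is contracted and has one node, the resulting curve is smooth with $\sigma\neq0$, which is excluded. If it is contracted and has two nodes, the resulting locus has codimension $m_1+m_2\geq2$.
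\end{proof}

\subsection{A universal formula}

Let $\delta_I$ be the divisor on which the marked points in $I$, and no others, lie on a rational tail of degree zero. Call a class \emph{standard} if it is a polynomial in the $\delta_I$, the cotangent classes $\psi_j$, the classes $\ell_j=c_1(\cL_{p_j})$, and tautological classes pulled back from $\Mb_{h,r}$. Standard classes restrict on a comb to sums of products of standard classes. A \emph{relative invariant} is a number
\[
\sum_\beta\int_{[\fR(\mu)]^!}\theta\,\prod_j\ev_j^*x_j .
\]
Here $\beta$ has fixed degree and weight, $\theta$ is standard, and $x_j$ lies in $H^*(\Sigma)$ if $\mu_j>0$ and in $H^*(X)$ otherwise. We call it a \emph{vertex} if $\mu=0$, $2h-2+r>0$ and $\theta$ comes from $\Mb_{h,r}$.

Start with the given insertions and fixed classes of $\Sigma$, and form new classes using $i_*$, $i^*$, cup products, multiplication by $\ell$, and the operators $T_{d,\kappa}$. A \emph{term} is a product of integrals of such classes and of vertices evaluated on them. Its \emph{weight} is the sum of the weights of its operators and vertices. Its \emph{complexity} is the sum of $2h-2+r$ over its vertices. A \emph{universal formula} is a rational linear combination of terms whose shape and coefficients do not depend on $X$ or $\Omega$. It may depend on the cohomology ring and Chern classes of $\Sigma$.

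We work under the following condition.
\begin{itemize}
\item[$(*)_{d,h}$] All descendant invariants of $\Sigma$ of degree $d'$ and genus $h'$ vanish whenever $0<d'\leq d$, $h'\leq h$ and $(d',h')\neq(d,h)$.
\end{itemize}

\begin{lemma}\label{lem: recursion}
Assume $(*)_{d,h}$. Consider a relative invariant of degree $d'\leq d$, genus $h'\leq h$ and weight $\kappa$ with $r$ marked points. If $(d',h')=(d,h)$, assume also $f\geq h$. Then it is given by a universal formula of weight $\kappa$ and complexity at most $\max(0,2h'-2+r)$.
\end{lemma}

\begin{proof}
We use lexicographic induction on $(d',h',r,|\mu|)$.

\emph{Combs.} By Lemma~\ref{lem: virtual}(b), an integral over a comb is a sum of products of relative invariants of the teeth and an integral over $\fS^!$. The teeth come earlier in the induction. For a collision, the tooth has fewer marked points and the same $f$.

If $d_0=0$, the moduli space of the spine is $\Mb_{h_0,r_0}\times\Sigma$ with virtual class $e(\mathbb E^\vee\otimes T\Sigma)$, where $\mathbb E$ is the Hodge bundle. The map $\phi$ factors through $\Mb_{h_0,r_0}\times B\C^*$. So the spine contributes an integral over $\Sigma$ of its insertions times a universal polynomial in $\ell$ and the Chern classes.

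Suppose $d_0>0$. Up to the factor $f_0!$, the cycle $\fS$ is the forgetful push-forward of the closure of an Abel--Jacobi section $\cL=\cO(\sum a_jp_j)$. By the main theorem of \cite{BHPSS}, this closure is given by Pixton's formula. In particular it is a combination of boundary strata decorated with classes $\psi_j$, $\ell_j$ and $\pi_*(c_1(\cL)^2)$. By Lemma~\ref{lem: virtual}(c), the spine therefore contributes a sum of products of descendant invariants of $\Sigma$ of genus at most $h_0$ and total degree $d_0$. This vanishes unless the comb is trivial of type $(d,h)$.

To bound the complexity, delete the teeth of genus zero with one special point; they contribute no vertices. If any tooth remains, then $2h-2+r$ is non-negative for every remaining piece. This includes the spine, which has positive genus or a marked point. These numbers add up to $2h'-2+r$. So every comb, except a trivial one of type $(d,h)$, contributes a formula of the required kind.

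\emph{The case $\mu\neq0$.} Choose $j$ with $\mu_j>0$ and put $\mu'=\mu-e_j$. On $\fR(\mu')$, the $\mu'_j$-th derivative of $\sigma$ at $p_j$ is a section of a line bundle. It vanishes simply when a free zero passes through $p_j$. By Lemma~\ref{lem: boundary}, its divisor gives
\begin{equation}\label{gathmann}
(\ell_j+\mu_j'\psi_j)\cap[\fR(\mu')]=[\fR(\mu)]+(\text{a combination of combs}).
\end{equation}
A trivial comb of type $(d,h)$ does not occur, since in that type $\fR(\mu')$ has $f+1>h$ free zeros. Apply Lemma~\ref{lem: virtual}(a). If $\mu'_j=0$, the localized class $\ell_j$ is the pull-back of the Thom class of $\Sigma$, so the left side has the insertion $i_*x_j$ at $p_j$. In either case the induction applies.

\emph{The case $\mu=0$.} The classes $\ell_j$ are absorbed in the insertions. Since $\fR(0)$ is pulled back by forgetful maps, a factor $\delta_I$ merges the points of $I$ and lowers $r$. If $2h'-2+r>0$, write $\psi_j=\bar\psi_j+D_j$. Here $\bar\psi_j$ comes from $\Mb_{h',r}$, and $D_j$ is the divisor where $p_j$ is the only marked point on a rational tail. By Lemma~\ref{lem: boundary}, a component of $D_j\cap\fR(0)$ is a non-trivial comb, or is glued from $\fQ_{0,2,d''}$ and a cycle $\fR(0)$ of smaller degree. In the latter case $x_j$ is replaced by $T^{(a)}_\beta x_j$, where $\int_XT_\beta^{(a)}x\cup y=\langle\psi^ax,y\rangle_{0,\beta}$. What remains is a vertex.

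Finally, the divisor equation and topological recursion give
\[
\ell(\beta)\,T^{(a+1)}_\beta=[\ell,T^{(a)}_\beta]+\sum_{\beta'+\beta''=\beta}\ell(\beta'')\,T_{\beta''}T^{(a)}_{\beta'},
\]
and the string equation gives $\langle\psi^ax\rangle_{0,\beta}=\langle\psi^{a+1}x,1\rangle_{0,\beta}$. This handles the tails and the cases $h'=0$, $r\leq2$, without vertices.
\end{proof}

We now recover invariants of $\Sigma$ by imposing more zeros than a non-zero section can have.

\begin{lemma}\label{lem: formula}
Assume $(*)_{d,h}$ and $d\geq r+3h$. Let $\eta$ be the product of a standard class and of classes $\ev_j^*\gamma_j$ with $\gamma_j\in H^*(\Sigma)$. Then
\[
\sum_{\Omega(A)=d,\ K(A)=\kappa}\ \int_{[\Mb_{h,r}(\Sigma,A)]^{\mathrm{vir}}}\eta
\]
is given by a universal formula of weight $\kappa$ and complexity at most $3h+r$.
\end{lemma}

\begin{proof}
Add $h$ marked points. Starting from $\mu=(1,\dots,1)$, raise the entries one at a time until
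\[
\mu=(m,1^{r-1},2^h),\qquad |\mu|=d+1.
\]
To raise the $j$th entry, use in place of the class in \eqref{gathmann} the standard class
\[
\lambda=\ell_j+\mu_j\psi_j-\sum_{I\ni j}\Big(\sum_{l\in I}\mu_l\Big)\delta_I .
\]
Consider the open set where forgetting the marked points leaves a smooth curve $C$. There the line bundle of $\lambda$ is the fiber at $p_j$ of $\cL(-\sum\mu_lp_l)$, formed on $C$, and $\sigma$ gives a section of it over $\fR(\mu)$. This section does not vanish at the general point of a collision, since no free zero is involved in a collision. It differs from the section used in \eqref{gathmann} only by zeros and poles along the $\delta_I$. Hence
\[
\lambda\cap[\fR(\mu)]=[\fR(\mu+e_j)]+(\text{combs that are not collisions}).
\]
At the last step the first summand is absent. Multiplying all the classes $\lambda$, we obtain
\begin{equation}\label{excess}
\Big(\prod\lambda\Big)\cap[\fR(1,\dots,1)]=Z_0+Z_1 .
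\end{equation}
Here $Z_0$ is a class on $\fP_{h,r+h,d}$ coming from the trivial combs. The class $Z_1$ is a combination of standard classes on combs that are neither trivial nor collisions. By Lemma~\ref{lem: recursion} and its proof, the integrals of $\eta$ over the left side and over $Z_1$ have universal formulas of the required kind.

The dimension of $Z_0$ is $4h-4+r$. So its push-forward to $\fP_{h,r,d}$ is $c\,[\fP_{h,r,d}]$ for a number $c$. By Lemma~\ref{lem: virtual} it suffices to show $c\neq0$.

Fix a general $(C,p_1,\dots,p_r,\cL)$. The fiber over it is a birational model of $C^h$, with coordinates $y_1,\dots,y_h$. Put
\[
F_0=\sum p_j+\sum y_l,\qquad F=mp_1+p_2+\dots+p_r+2\sum y_l .
\]
Since $d-r-h>2h-2$, the cycle $\fR(1,\dots,1)$ restricts to the vector bundle $H^0(\cL(-F_0))$. Our successive intersections compute the localized top Chern class of the linear section given by restriction to $F-F_0$. This restriction is injective because $\deg F>d$. So $Z_0$ restricts to the top Chern class of its cokernel $H^1(\cL(-F))$, a bundle of rank $h$.

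Let $\Theta$ be the pull-back of the theta class by the Abel map of $C^h$, and let $x=\sum_l[y_l=p_0]$ for a point $p_0\in C$. For the Poincar\'e bundle of degree $-1$ normalized at $p_0$, the total Chern class of $R^1\pi_*$ is the exponential of the theta class. Also $\int_{C^h}\Theta^jx^{h-j}=(h!)^2/(h-j)!$; see \cite[Chapters VII, VIII]{ACGH} for both facts. The family $\cL(-F)$ is the pull-back of the Poincar\'e bundle by a translate of $-2$ times the Abel map, twisted by $\cO(-2x)$. Therefore
\[
c=\int_{C^h}\sum_{j=0}^h\frac{(4\Theta)^j}{j!}(-2x)^{h-j}=h!\,(4-2)^h\neq0. \qedhere
\]
\end{proof}

\subsection{Proof of the main proposition}

The last lemma uses \eqref{lefschetz} to exclude operators of negative weight. The class $u$ below plays the role of the supporting divisor of an extremal contraction.

\begin{lemma}\label{lem: slope}
Let $H$ be $H^*(X)$ or $H^{\mathrm{even}}(X)$. Let $\tau\geq0$ be minimal such that $u=(1+\tau)\ell-c_1(X)$ is non-negative on all $\beta$ with $T_\beta|_H\neq0$. Suppose $\tau>0$.
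\begin{enumerate}
\item[(a)] There is $\beta$ with $T_\beta|_H\neq0$ and $u(\beta)=0$. It satisfies $1\leq\ell(\beta)<c_1(X)(\beta)\leq N+1$, and $T_\beta|_H$ commutes with $u$.
\item[(b)] Suppose $i^*u=K+\tau[\Omega]$ is Lefschetz, where only even degrees are required if $H=H^{\mathrm{even}}(X)$. Then $\Sigma$ contains a $J_\Sigma$-holomorphic sphere of area $1$ and Chern number $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $T_\beta\neq0$, then $c_1(X)(\beta)\leq N+1$ for degree reasons. So only finitely many ratios $c_1(X)(\beta)/\ell(\beta)$ exceed $1$, and $\beta$ exists. Quantum multiplication by $u$ is $u+\sum u(\beta')T_{\beta'}Q^{\beta'}$, and it commutes with quantum multiplication by $\ell$. Take the coefficient of $Q^\beta$ in the commutator. In any contributing splitting of $\beta$, both parts are killed by $u$. Hence $[u,T_\beta]=0$ on $H$, which proves (a).

For (b), put $T=T_\beta|_H$ and $c=c_1(X)(\beta)\geq2$. Choose a homogeneous $y$ with $Ty\neq0$ of the least possible degree $j$. By self-adjointness, $T$ vanishes in degrees above $2N-j$. Since $y$ has degree $j+2c-2$, we get $j\leq N+1-c\leq n$. By \eqref{lefschetz} and the Lefschetz property, $y'=u^{n-j}y$ satisfies
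\[
i^*Ty'=(i^*u)^{n-j}\,i^*Ty\neq0 .
\]
The degree of $y'$ is $2n-j+2c-2$, and it cannot exceed $2N-j$. Thus $c=2$ and $\ell(\beta)=1$. Moreover $y'$ has degree $2N-j>N$, so it lies in the image of $i_*$.

Suppose that no sphere of class $\beta$ lies in $\Sigma$. Then every such sphere meets $\Sigma$ once, transversally. So $\langle i_*\gamma,i_*\gamma'\rangle_{0,\beta}$ is the integral of $\ev^*(\gamma\gamma')$ over $[\fR(1)]^!$, a class of complex dimension $n$. This means that $i^*Ti_*$ is a scalar, which is non-zero because $i^*Ty'\neq0$. As $2n>N$, we can write $u^n=i_*\gamma$. Then $Ti_*\gamma=u^nT(1)=0$, so $\gamma=0$. This contradicts $i^*u^n\neq0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
\emph{Step 1: choices depending only on $(\Sigma,\omega)$.}
Fix $J_\Sigma$ compatible with $\omega$ and a non-zero invariant of genus $g$ in a class $A_0\neq0$. Let $\mathcal A$ be the finite set of non-zero classes of $J_\Sigma$-holomorphic stable maps of genus at most $g$ and area at most $2\omega(A_0)$. Choose $\mathcal U$ so that $\frac34\omega\leq\omega'\leq\frac32\omega$ on complex lines. For $\Omega=k\omega'$, every non-constant stable map of genus at most $g$ and degree at most $\Omega(A_0)$ then has its class in $\mathcal A$. The least degree of a non-constant curve in $\Sigma$ tends to infinity with $k$.

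Lemma~\ref{lem: slope}(a) leaves finitely many possible values $\tau>0$. If $\mathcal U$ is small and $k$ is large, $K+\tau[\Omega]$ is Lefschetz for all of them, and $\Sigma$ has no sphere of area $1$. So in every Lefschetz extension
\begin{equation}\label{positive}
T_{d,\kappa}=0\quad\text{for }\kappa<0 .
\end{equation}

Call $(A,h)$, with $A\in\mathcal A$ and $h\leq g$, \emph{active} if $\Sigma$ has a non-zero descendant invariant of this class and genus. For each active pair fix the integrand of one such invariant. Fix also a polynomial on $H_2(\Sigma)$ that equals $1$ at $A$ and vanishes at $0$ and on the rest of $\mathcal A$. For each of its monomials, pull back the integrand by a forgetful map and insert the factors of the monomial, as divisor classes, at the new points. This gives a finite list of \emph{test integrands} $\eta$. For an active pair $(A,h)$ and any subset of $\mathcal A$ containing $A$, the genus $h$ integrals of some test integrand have non-zero sum over the subset.

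Let $P_\alpha$ be the universal formula of Lemma~\ref{lem: formula} for $\alpha=(\eta,h,\kappa,d)$. Here $\eta$ is a test integrand with $r$ points, $h\leq g$, $\kappa\in K(\mathcal A)$, and $d\geq r+3h$ is arbitrary. These formulas have complexity at most some $\chi$ and weight at most some $\kappa_0\geq0$.

\emph{Step 2: the $P_\alpha$ involve finitely many variables.}
In this step, ``bounded'' means bounded independently of $X$, $\Omega$ and $\alpha$. A vertex is an integral over a class of complex dimension $(N-3)(1-h)+r+d-\kappa$, and its integrand comes from $\Mb_{h,r}\times X^r$. So there is a bounded $b$ such that $d-\kappa\leq b$ for all non-zero operators and vertices in the $P_\alpha$. In particular vertices have weight at least $-b$. A term has at most $\chi$ vertices. By \eqref{positive}, in a non-zero term the operators have total weight at most $\kappa_1=\kappa_0+\chi b$, and every operator or vertex satisfies
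\[
-b\leq\kappa\leq\kappa_1,\qquad d\leq\kappa_1+b.
\]
Discard the terms violating these bounds or containing an operator of negative weight. Finitely many operators and vertices remain.

By \eqref{lefschetz}, the Betti numbers $b_j(X)$ with $j\neq N$ are bounded. Since $N$ is odd, $\dim H^{\mathrm{even}}(X)$ is bounded. We must still deal with $H^N(X)$. Consider quantum multiplication
\[
\ell*{}=\ell+\sum d\,q^dt^\kappa\,T_{d,\kappa}.
\]
Its characteristic polynomial on $H^{\mathrm{even}}(X)$ annihilates the unit. By associativity it annihilates $\ell*$ on all of $H^*(X)$. By \eqref{positive} we may set $t=0$, and then $q=1$. So $\Lambda=\ell+\sum_d d\,T_{d,0}$ satisfies a monic polynomial of bounded degree.

Let $V_0$ be the smallest $\Lambda$-invariant subspace containing $H^j(X)$ for $j\neq N$, the image of $i_*$, and all products of two classes of positive degree. Let $V_{j+1}$ be the smallest $\Lambda$-invariant subspace containing $V_j$ and its images under the remaining operators. The space $V=V_{\kappa_1}$ has bounded dimension. Each $V_j$ is a graded subring. The summands of $\Lambda$ have distinct cohomological degrees, so $V_j$ is invariant under each $T_{d,0}$. By induction, a class built with operators of total weight $j$ lies in $V_j$. Thus every class of $X$ occurring in a remaining term lies in $V$.

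Choose a basis of $V$ and a projection onto $V$, and compose the operators with the projection. Take as variables the matrix entries of the remaining operators and vertices, together with those of $i^*$, $i_*$, multiplication by $\ell$, the cup product and the integral. For each of the finitely many values of $\dim V$, all the $P_\alpha$ become fixed polynomials in one finite set of variables. An extension $X$ gives a point at which to evaluate them.

\emph{Step 3: the contradiction.}
By Hilbert's basis theorem there is $d_1$ such that, for each value of $\dim V$, the $P_\alpha$ with $d\leq d_1$ generate the ideal of all the $P_\alpha$. We take $d_1\geq r+3g$ for all test integrands. Increase $k_0$ so that every non-constant curve in $\Sigma$ has degree greater than $d_1$, and suppose that $X$ exists.

For $d\leq d_1$ the condition $(*)_{d,h}$ holds, and Lemma~\ref{lem: formula} shows $P_\alpha(X)=0$. Hence $P_\alpha(X)=0$ for all $\alpha$. Now choose an active pair $(A,h)$ with $(\Omega(A),h)$ lexicographically minimal, and put $d=\Omega(A)$ and $\kappa=K(A)$. Since $d\leq\Omega(A_0)$, Step 1 shows that $(*)_{d,h}$ holds and that all classes contributing to the sum in Lemma~\ref{lem: formula} lie in $\mathcal A$. For some test integrand this sum is non-zero. But it equals $P_\alpha(X)=0$.
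\end{proof}

\begin{remark}
The parity of $n$ was used only to bound $\dim H^{\mathrm{even}}(X)$. For odd $n\geq3$, the same proof shows that the middle Betti numbers of Stein fillings, if any exist, tend to infinity with $k$.
\end{remark}

\subsection{Four-manifolds containing spheres}

We use the following facts about a generic $J_\Sigma$ on a symplectic $4$-manifold; see \cite{Wen}. Every exceptional class has a holomorphic representative. Simple spheres are regular and have Chern number $c\geq1$. Those through $c-1$ generic points are immersed and count positively, and the evaluation map is a local diffeomorphism at each immersed sphere with $c-1$ distinct marked points.

\begin{proof}[Proof of Theorem~\ref{thm: spheres}]
Let $X$ be the Lefschetz extension given by a Stein filling. Take $J_\Sigma$ generic, and define $\tau$ and $u$ as in Lemma~\ref{lem: slope} with $H=H^{\mathrm{even}}(X)$.

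We claim that $u\geq0$ on every holomorphic sphere in $\Sigma$. Otherwise let $d$ be the least area of a sphere with $u<0$, and let $c$ be its Chern number. Use \eqref{gathmann} with $h=0$ and $r=1$, now keeping the spines of positive degree. Every tooth has one marked point. The class $u$ is non-negative on the classes of the operators that occur, and on all spines of degree less than $d$. By induction, all one-point relative invariants of degree at most $d$ with $u<0$ vanish. The same divisor relation on $\fR(d)$ contains the trivial comb $\fP_{0,1,d}$ with positive multiplicity. It gives
\begin{equation}\label{vanishing}
\sum_{\Omega(A)=d,\ c_1(A)=c}\langle\psi^j\gamma\rangle^\Sigma_{0,A}=0\qquad\text{for all } j\text{ and }\gamma.
\end{equation}
By minimality of $d$, all stable maps in these classes are simple and irreducible. If $c=1$, then $j=0$ and $\gamma=[\Omega]$ contradict \eqref{vanishing}. If $c\geq2$, consider the curves whose marked point maps to a fixed generic point. Their universal curve is a $\CP^1$-bundle $\pi$, and $\pi_*\ev^*[\Omega]^2=d^2\psi$. So the sum of $\langle\psi^{c-2}\pt\rangle$ is a positive multiple of the number of these spheres through $c-1$ generic points. That number is positive, which proves the claim.

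(1) Let $(\Sigma_0,\Omega_0)$ be a minimal model, with canonical class $K_0$, and let $e_j$ be the areas of the exceptional spheres blown down. The claim gives $\tau e_j\geq1$, so $\tau>0$. Since $\Sigma_0$ is not rational or ruled, $K_0^2\geq0$ and $K_0\cdot\Omega_0\geq0$ by results of Taubes and Liu \cite{Tau, MS}. Hence
\[
(K+\tau\Omega)^2=(K_0+\tau\Omega_0)^2-\sum(\tau e_j-1)^2>\tau^2\Big(\Omega_0^2-\sum e_j^2\Big)>0.
\]
In dimension four this is the Lefschetz property in even degrees. Lemma~\ref{lem: slope}(b) gives a sphere of area $1$ and Chern number $1$. If it had double points, smoothing them would give a symplectic surface of positive genus and positive Chern number. That forces the minimal model to be rational or ruled \cite{MS}. So the sphere is exceptional.

(2) The claim gives $\tau>0$. All Chern numbers in $\Sigma$ are even, so Lemma~\ref{lem: slope}(b) shows $(K+\tau\Omega)^2=0$, that is, $(\tau a-2)(\tau b-2)=0$. Let $\beta$ be as in Lemma~\ref{lem: slope}(a). It comes from an integral class of $\Sigma$, because $H_2(X,\Sigma;\Z)=0$. So its weight is even, and $(\ell(\beta),c_1(X)(\beta))$ is $(1,3)$ or $(2,4)$.

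In the first case $\tau=2$, so $\min(a,b)=1$. In the second case $\tau=1$, and $T_\beta(\pt)$ is a non-zero multiple of $1$. Then $u\,T_\beta(\pt)=T_\beta(u\cup\pt)=0$ gives $u=0$, so $a=b=2$.

Conversely, the classes $(2,2)$ and $(1,1)$ are the normal bundles of the quadric surface in $\CP^3$ and in the quadric threefold. For $b\geq2$, there is an exact sequence on $\CP^1$
\[
0\to\cO\to\cO(1)\oplus\cO(b-1)\oplus\cO(b)\to\cO(b)^{\oplus2}\to0 .
\]
It realizes $(1,b)$ as the normal bundle of an ample divisor in a $\CP^2$-bundle. In each case the affine complement provides a Stein filling.
\end{proof}

\section{Application to cone singularities}\label{section: singularity}

Let $L$ be an ample line bundle on a projective manifold $\Sigma$. Contracting the zero section of $L^{-1}$ produces an isolated singularity $C(\Sigma,L)$. Its link is the Boothby--Wang contact manifold of a K\"ahler form in the class $c_1(L)$. The Milnor fiber of a smoothing is a Stein filling of the link; see \cite[Section 3]{Oba}, where this is used for high powers of a fixed line bundle. Theorem~\ref{thm: main} removes the need to take powers.

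\begin{proposition}
Let $\Sigma$ be a projective manifold of even complex dimension with a non-zero Gromov--Witten invariant in a non-zero class. Let $\mathcal K$ be a closed cone whose non-zero elements are K\"ahler classes. For all but finitely many values of $c_1(L)\in\mathcal K$, the link of $C(\Sigma,L)$ is not Stein fillable. For these $L$, no isolated singularity whose link is contactomorphic to that of $C(\Sigma,L)$ is smoothable.
\end{proposition}

\begin{proof}
K\"ahler classes are Lefschetz, and all K\"ahler forms on $\Sigma$ have the same Gromov--Witten invariants. So Theorem~\ref{thm: main} applies to each K\"ahler form $\omega$. The classes of the K\"ahler forms in the corresponding $\mathcal U$ fill a neighborhood of $[\omega]$ in the K\"ahler cone. Finitely many such neighborhoods cover the unit sphere of $\mathcal K$. Thus the theorem applies to every integral class of $\mathcal K$ outside a bounded set. A smoothing of a singularity with such a link would provide a Stein filling.
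\end{proof}

\end{document}
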